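\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\bA}{\mathbf A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\allowdisplaybreaks

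\title[Relaxation of density waves]{The exact relaxation rate of density waves for gradient exclusion processes in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equilibrium density correlation $S(k,t)$ of gradient exclusion processes at a fixed wave vector $k$ as $t\to\infty$. In dimensions $d=2,3$ we prove that
$\log S(k,t)\leq-\sqrt{2(d-1)(k\cdot Dk)\,t\log t}+C\sqrt t$, where $D$ is the diffusion matrix. If $D$ is not an entire function of the density, the constant is exact for almost every wave vector and coupling strength. In every dimension $d\geq2$, the decay is faster than the law $e^{-c\sqrt t}$ suggested by the perturbative theory of the diffuson cascade. The main step is a Boltzmann--Gibbs estimate in a norm which grows exponentially with the number of slow modes.
\end{abstract}

\maketitle

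\section{Introduction}

Linearized hydrodynamics predicts that a small density wave with wave vector $k$ in a diffusive system relaxes like $e^{-Dk^2t}$. Delacr\'etaz \cite{De} observed that this should fail at late times as soon as $D$ depends on the density. The wave can then split into $n$ waves with wave vector $k/n$, whose total decay rate is only $Dk^2/n$, and larger and larger values of $n$ take over as time goes on. He called this mechanism the \emph{diffuson cascade} and derived from it a stretched exponential decay, of the form $\exp(-c\sqrt{Dk^2t})$. He also pointed out that, for fixed $k$, perturbative control is eventually lost. This leaves open the behavior as $t\to\infty$.

The loop expansion behind the prediction was developed in \cite{CDH,GLPS}; see \cite{De2} for a review. Simulations of a one-dimensional lattice gas \cite{RGGO} agree with the exponent $1/2$ but not with the predicted dependence on $k$, and their authors ask for models in which the cascade can be controlled analytically. A different mechanism for stretched exponential decay, based on rare voids, was proposed in \cite{MJKG}. On the mathematical side, relaxation of conservative dynamics has been studied through the variance of local functions, which decays like $t^{-d/2}$ \cite{BZ,JLQY,GY}. That decay comes from wave vectors of order $t^{-1/2}$, and does not identify the much smaller contribution of a fixed wave vector.

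We consider gradient exclusion processes on $\Z^d$, $d\geq2$, which are reversible for the Bernoulli measures and have rates of finite range or with exponentially decaying dependence. Let $S(k,t)$ be the Fourier transform of the stationary density correlation. For $d=2,3$ we obtain the law
\begin{equation}\label{law}
\log S(k,t)\sim-\sqrt{2(d-1)(k\cdot Dk)\,t\log t},\qquad t\to\infty .
\end{equation}
The upper bound in \eqref{law} holds for every such process and every $k$. The lower bound is false for the simple exclusion process, so it needs further assumptions. We prove it for almost every wave vector and coupling strength, under a condition on the Taylor coefficients of $D$ which requires rates of unbounded range. It covers an explicit model whose rates depend on the lengths of the adjacent clusters. See Theorems \ref{thm: upper} and \ref{thm: lower} and Corollary \ref{cor: example}. The constant in \eqref{law} is universal: it does not depend on the size of the nonlinearity.

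For the upper bound, we expand functions in orthogonal polynomials, as in \cite{BZ,GY}, and use a norm in which each slow mode carries a weight of order almost $t^{(d-1)/4}$. The main step is to show that, in this norm, the generator acts on slow modes as the linearized one, up to a small fraction of the Dirichlet form (Proposition \ref{prop: BG}). This is a form of the Boltzmann--Gibbs principle \cite[Chapter 11]{KL} which remains valid for polynomials of degree $\sqrt t\log t$. Its proof replaces local variables by averages over mesoscopic blocks, using the flows of Jara and Menezes \cite{JM}. The estimate also holds for complex rates, and this gives the lower bound. Indeed, a holomorphic function which nearly attains its upper bound at one point nearly attains it at most points. Subharmonicity in a parameter was used in this spirit for Lyapunov exponents by Herman \cite{He} and for resonances by Christiansen \cite{Ch}.

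Section \ref{sec: model} describes the model and states the results. The upper and lower bounds are proved in Sections \ref{sec: upper} and \ref{sec: lower}. The appendix contains the lemma on holomorphic functions that we need.

\subsection{Notation}
We identify $\T^d=\R^d/2\pi\Z^d$ with $(-\pi,\pi]^d$. We write $|p|$ for the Euclidean norm of this representative, and $dp$ for the normalized Haar measure. For a finite set $A\subset\Z^d$, let $\eta_A=\prod_{x\in A}\eta_x$ and $r(A)=\max_{x\in A}|x|_1$, with $r(\emptyset)=0$. Translations act by $\tau_x\eta_A=\eta_{A+x}$. Inner products are linear in the second argument. Constants $C$ may change from line to line, and depend on the dimension, the density and the rates.

\section{Model and Results}\label{sec: model}

We define the process in Subsection \ref{subsec: process} and its correlation function in Subsection \ref{subsec: S}. The results are in Subsection \ref{subsec: results}.

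\subsection{Gradient exclusion processes}\label{subsec: process}
Let $\mathcal A$ be the space of functions $f=\sum_Af_A\eta_A$ on $\{0,1\}^{\Z^d}$ such that
\begin{equation}\label{class}
\sum_A|f_A|\,3^{|A|}e^{\alpha r(A)}<\infty\quad\text{for some }\alpha>0.
\end{equation}
It contains all local functions. Fix real functions $c_1,\dots,c_d\in\mathcal A$ such that $c_i\geq c_0>0$ and $c_i$ does not depend on $\eta_0,\eta_{e_i}$. We assume the \emph{gradient condition}: there are $h_{il}\in\mathcal A$ such that
\begin{equation}\label{gradient}
c_i(\eta)(\eta_0-\eta_{e_i})=\sum_{l=1}^d(h_{il}-\tau_{e_l}h_{il})(\eta),\qquad 1\leq i\leq d.
\end{equation}
We fix one $\alpha>0$ for which \eqref{class} holds for all the $c_i$ and $h_{il}$. For a bond $b=(x,x+e_i)$, put $c_b=\tau_xc_i$, and let $\sigma_b$ be the operator which exchanges the variables $\eta_x$ and $\eta_{x+e_i}$. The generator of the process is
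\[
\mathscr L=\sum_bc_b(\sigma_b-1).
\]
See \cite[Theorem I.3.9]{Li} for its construction. A standard example is $c_i=1+\eta_{-e_i}+\eta_{2e_i}$.

\subsection{The density correlation}\label{subsec: S}
Fix $\rho\in(0,1)$ and let $\chi=\rho(1-\rho)$. The Bernoulli product measure $\mu_\rho$ is reversible, and we start the process from it. Define
\[
S(k,t)=\frac1\chi\sum_{x\in\Z^d}e^{-ik\cdot x}\operatorname{Cov}\big(\eta_x(t),\eta_0(0)\big),\qquad k\in\T^d.
\]
The series converges absolutely by \cite[Theorem I.3.9]{Li}. By reversibility, $S(k,t)$ is nonnegative and nonincreasing in $t$.

The diffusion matrix is diagonal, with entries $D_i=D_i(\rho)=E_{\mu_\rho}[c_i]$. Taking the covariance of \eqref{gradient} with $y_l\eta_y$ and summing over $y$ gives the Einstein relation
\begin{equation}\label{einstein}
\frac{d}{d\rho}E_{\mu_\rho}[h_{il}]=D_i(\rho)\mathbf 1\{i=l\}.
\end{equation}
For $p\in(-\pi,\pi]^d$, set
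\[
|p|_D=\Big(\sum_iD_ip_i^2\Big)^{1/2},\qquad \omega(p)=\sum_i2D_i(1-\cos p_i).
\]
Note that $|\cdot|_D$ is subadditive on $\T^d$.

\subsection{Relaxation of density waves}\label{subsec: results}
Put $d_*=\min\{d-1,2\}$.

\begin{theorem}\label{thm: upper}
Let $d\geq2$. There is a constant $C$ such that, for all $k\in\T^d$ and $t\geq2$,
\[
S(k,t)\leq\exp\Big\{-|k|_D\sqrt{2d_*\,t\log t}+C\sqrt t\Big\}.
\]
\end{theorem}

To state the converse, we introduce a coupling strength $\varepsilon\in(0,1)$. The rates
\begin{equation}\label{c eps}
c_i^\varepsilon=(1-\varepsilon)D_i(\rho)+\varepsilon c_i
\end{equation}
satisfy our assumptions and have the same diffusion matrix at density $\rho$ for all $\varepsilon$. Let $S^\varepsilon$ be their density correlation. By \eqref{class}, each $D_i$ is an analytic function of the density. One of them fails to be entire if and only if there are integers $n_1<n_2<\cdots$ such that
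\begin{equation}\label{nonentire}
\liminf_{j\to\infty}\ \max_i\big|D_i^{(n_j)}(\rho)/n_j!\big|^{1/n_j}>0.
\end{equation}

\begin{theorem}\label{thm: lower}
Let $d\in\{2,3\}$ and assume \eqref{nonentire}. Then, for Lebesgue almost every $(\varepsilon,k)\in(0,1)\times\T^d$,
\[
\limsup_{t\to\infty}\frac{\log S^\varepsilon(k,t)}{\sqrt{t\log t}}=-\sqrt{2(d-1)}\,|k|_D.
\]
If \eqref{nonentire} holds along a sequence with $n_{j+1}/n_j\to1$, then the same is true with $\lim$ in place of $\limsup$.
\end{theorem}

The next example is a superposition of the porous medium models of \cite{GLT}, in the manner of \cite{GNS}. For $0<\theta<1/3$, let
\[
c_i^*(\eta)=\sum_{l,r\geq0}\theta^{l+r}\prod_{j=1}^l\eta_{-je_i}\prod_{j=1}^r\eta_{(j+1)e_i}.
\]
This rate is a function of the lengths of the two runs of particles adjacent to the bond.

\begin{corollary}\label{cor: example}
Let $d\in\{2,3\}$. For almost every $(\gamma,k)\in(0,\infty)\times\T^d$, the process with rates $\gamma+c_i^*$ satisfies
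\[
\log S(k,t)\sim-|k|\sqrt{2(d-1)D\,t\log t},\qquad D=\gamma+(1-\theta\rho)^{-2}.
\]
\end{corollary}

\begin{proof}
Let $Y_{l,r}$ denote, up to translation, the monomial made of a run of $l$ sites and a run of $r$ sites separated by one site. The terms with $l+r=m$ in $c_i^*(\eta_0-\eta_{e_i})$ add up to $\sum_{l+r=m}(Y_{l+1,r}-Y_{l,r+1})$, times $\theta^m$. This sum telescopes to $Y_{m+1,0}-Y_{0,m+1}=0$. The translations involved have length $O(m+1)$, so \eqref{gradient} holds with $h_{il}\in\mathcal A$. The mean of $c_i^*$ is $(1-\theta\rho)^{-2}$, which satisfies \eqref{nonentire} with $n_j=j$. Finally, the rates \eqref{c eps} built from $c^*$ equal $\varepsilon(\gamma+c_i^*)$ with $\gamma=(\varepsilon^{-1}-1)(1-\theta\rho)^{-2}$. Apply Theorem \ref{thm: lower} and change time.
\end{proof}

\begin{remark}
The constant has a simple interpretation. The contribution of $n$ modes to $S(k,t)$ is expected to be $n!\,t^{-dn/2}e^{-t|k|_D^2/n}$, up to a factor $e^{o(n\log n)}$; compare \cite{De,De2}. For $n=t^{1/2+o(1)}$, its logarithm is about $-\frac{d-1}2n\log t-t|k|_D^2/n$. Maximizing over $n$ gives \eqref{law}.
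\end{remark}

\begin{remark}
If $c$ has finite range, then $D$ is a polynomial, so Theorem \ref{thm: upper} applies but Theorem \ref{thm: lower} does not. The latter applies to $c+\theta'c^*$ for every $\theta'>0$. Hence the constant is attained arbitrarily close to every finite range gradient model. We do not prove the lower bound for finite range rates themselves, and we do not claim that the constant in Theorem \ref{thm: upper} is optimal for $d\geq4$.
\end{remark}

\section{The upper bound}\label{sec: upper}

In this section we allow complex rates $c_i\in\mathcal A$ which satisfy \eqref{gradient}, do not depend on $\eta_0,\eta_{e_i}$, and have $\Re c_i\geq c_0$ and real means $D_i$. The constants depend on the rates only through $c_0$, $\alpha$ and a bound on the sums in \eqref{class}.

The functions $\psi_A=\prod_{x\in A}(\eta_x-\rho)/\sqrt\chi$ form an orthonormal basis of $\cH=L^2(\mu_\rho)$. We write $u=\sum_Au(A)\psi_A$ and $\psi_x=\psi_{\{x\}}$, and define the degree operator by $\cN\psi_A=|A|\psi_A$. Let $a_x\psi_A=\mathbf 1\{x\in A\}\psi_{A\setminus\{x\}}$ and $a_E=\prod_{x\in E}a_x$. Operators at different sites commute, $a_x^2=0$, $[a_x,a_x^*]=1-2a_x^*a_x$, and multiplication by $\eta_x$ is
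\begin{equation}\label{eta}
\eta_x=\rho+\sqrt\chi(a_x+a_x^*)+(1-2\rho)a_x^*a_x.
\end{equation}
The absolute values of these four coefficients add up to at most $1+\sqrt2<3$. The projection $P_b=(1-\sigma_b)/2$ commutes with $\cN$ and $c_b$. Put
\[
H=-\mathscr L=2\sum_bP_bc_bP_b,\qquad \sD(u)=\sum_b\|P_bu\|^2.
\]
Let $\Pi_M$ be the projection onto $\cH_M=\{\cN\leq M\}$, let $H_M=\Pi_MH\Pi_M$, and set
\[
S_M(k,t)=\sum_xe^{-ik\cdot x}\la\psi_x,e^{-tH_M}\psi_0\ra .
\]
By \eqref{class} and \eqref{eta}, $H_M$ is bounded for the $\ell^2$ and $\ell^1$ norms of the coefficients. Thus $S_M$ is continuous in $k$. For $u=\sum_xg(x)\psi_x$ and $\hat g(k)=\sum_xe^{-ik\cdot x}g(x)$,
\begin{equation}\label{packet}
\la u,e^{-tH_M}u\ra=\int|\hat g(k)|^2S_M(k,t)\,dk,
\end{equation}
and likewise for $H$ and $S$.

\begin{lemma}\label{lem: truncation}
For real rates, there is $\delta_0>0$ such that $|S(k,t)-S_M(k,t)|\leq Ce^{-\delta_0M}$ for all $k$, $t$ and $M\geq1$.
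\end{lemma}

We now define the weighted norm. For large $M$, set
\[
\Lambda=(\log M)^3,\qquad \kappa=\Lambda/M,\qquad \delta=\Lambda^{-2},\qquad \lambda_M=M^{d_*/2}\Lambda^{-d-2}.
\]
For $\Lambda\leq\lambda\leq\lambda_M$, let $T(p)=\lambda(1+|p|/\kappa)^{-2d}$. These choices give
\begin{equation}\label{parameters}
\delta\kappa^2M=1/M,\qquad \lambda\kappa\leq\Lambda^{-3},\qquad \lambda\kappa^{d/2}\sqrt M\leq\Lambda^{-3}.
\end{equation}
Since $d\geq2$, we have $\||p|^jT\|_{L^2}\leq C\lambda\kappa^{j+d/2}$ for $j\leq2$. So, for large $M$,
\begin{equation}\label{T small}
\sqrt M\,\big\||p|^jT\big\|_{L^2}\leq\delta\kappa^j,\qquad j=0,1,2.
\end{equation}

Let $\mathcal F$ be the bosonic Fock space over $\ell^2(\Z^d)$, restricted to at most $M$ bosons. Denote its vacuum by $\Omega$, its annihilation operators by $\beta_x$ and its number operator by $\cN_\beta$. We write $\beta_p=\sum_xe^{-ip\cdot x}\beta_x$ and $a_p=\sum_xe^{-ip\cdot x}a_x$; applied to a vector of bounded degree, these are $L^2$ functions of $p$. Define $\varphi_x$ by
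\[
\varphi_x^*=\int e^{ip\cdot x}T(p)\beta_p\,dp.
\]
The $\varphi_x$ commute with each other. By \eqref{T small}, $\|\varphi_x\|\leq\delta$, and $\|\varphi_x-\varphi_y\|\leq\delta\kappa$ for neighbors $x,y$. For $u\in\cH_M$, define
\[
\Psi=U_\lambda u:=\exp\Big\{\sum_x\varphi_xa_x\Big\}(u\otimes\Omega)\in\cH\otimes\mathcal F.
\]
The exponent preserves the total degree $\cN+\cN_\beta$, and it is bounded and nilpotent on $\{\cN+\cN_\beta\leq M\}$. Thus $U_\lambda$ is bounded. It commutes with translations, and
\begin{equation}\label{U properties}
\|U_\lambda u\|\geq\|u\|,\qquad \lambda\partial_\lambda U_\lambda=\cN_\beta U_\lambda,\qquad \beta_p\Psi=T(p)a_p\Psi.
\end{equation}
The first relation follows by projecting onto $\Omega$, and the last from the canonical commutation relations. The energy carried by the bosons is
\[
\sE(\Psi)=\int\omega(p)\|\beta_p\Psi\|^2dp.
\]
Finally, let $\cH_M^K$ be the spectral subspace of the translation group in $\cH_M$ corresponding to the wave vectors $\{|p|_D\geq K\}$.

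In the next two statements, $M$ is large, $\Lambda\leq\lambda\leq\lambda_M$, and $\Psi=U_\lambda u$ has norm one. The first is the Boltzmann--Gibbs estimate. The second says that a state with nonzero wave vector has either a large energy or many bosons.

\begin{proposition}\label{prop: BG}
For $u\in\cH_M$,
\[
\Re\la\Psi,U_\lambda H_Mu\ra\geq(1-C\delta)\sE(\Psi)+c_0\sD(\Psi)-C/M.
\]
\end{proposition}

\begin{lemma}\label{lem: momentum}
For $u\in\cH_M^K$ and $0\leq\nu\leq(\log M)^2/M$,
\[
\sE(\Psi)+\nu^2\la\Psi,\cN_\beta\Psi\ra\geq2\nu K-\frac CM-\frac{C}{\log M}\sD(\Psi).
\]
\end{lemma}

Since $\delta\nu\leq1/M$, they imply that, for all such $u,\nu,\lambda$ and without normalization,
\begin{equation}\label{coercive}
\Re\la\Psi,U_\lambda H_Mu\ra+\nu^2\la\Psi,\cN_\beta\Psi\ra\geq(2\nu K-C/M)\|\Psi\|^2.
\end{equation}
We deduce Theorem \ref{thm: upper} in Subsection \ref{subsec: decay}. Proposition \ref{prop: BG} and Lemmas \ref{lem: momentum} and \ref{lem: truncation} are proved in Subsections \ref{subsec: BG}--\ref{subsec: truncation}.

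\subsection{Decay of the weighted norm}\label{subsec: decay}
For large $t$, take
\[
M=M(t)=\lceil\sqrt t\log t\rceil,\qquad \nu^2=\frac2t\log\frac{\lambda_M}\Lambda,\qquad \lambda(s)=\lambda_Me^{-\nu^2s}\quad(0\leq s\leq t/2).
\]
Then $\lambda(s)\in[\Lambda,\lambda_M]$ and $\nu\leq(\log M)^2/M$. Let $u\in\cH_M^K$ have degree one, and put $\Psi_s=U_{\lambda(s)}e^{-sH_M}u$. The space $\cH^K_M$ is invariant under $H_M$. By \eqref{U properties} and \eqref{coercive},
\[
\frac d{ds}\|\Psi_s\|^2\leq-2(2\nu K-C/M)\|\Psi_s\|^2.
\]
Since $\|\Psi_0\|\leq2\lambda_M\|u\|$, we obtain
\[
\|e^{-tH_M/2}u\|\leq2\lambda_Me^{-\nu Kt+Ct/M}\|u\|.
\]
The same bound holds for $H_M^*$, which corresponds to the conjugate rates. Moreover,
\[
2\nu t=\sqrt{8t\log(\lambda_M/\Lambda)}=\sqrt{2d_*t\log t}+O(\sqrt t).
\]
We apply the Cauchy--Schwarz inequality to the left side of \eqref{packet} and let $|\hat g|^2$ concentrate at $k$. This gives
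\begin{equation}\label{complex upper}
|S_{M(t)}(k,t)|\leq\exp\Big\{-|k|_D\sqrt{2d_*t\log t}+C\sqrt t\Big\}.
\end{equation}
As $M(t)/\sqrt{t\log t}\to\infty$, Theorem \ref{thm: upper} follows from Lemma \ref{lem: truncation}.

\subsection{The Boltzmann--Gibbs estimate}\label{subsec: BG}
We prove Proposition \ref{prop: BG}. Write $\sD=\sD(\Psi)$ and $\sE=\sE(\Psi)$. We repeatedly use that $\sum_x\|a_x\Psi\|^2\leq M$. Call a term \emph{negligible} if its absolute value is at most $C\delta(\kappa^2M+\sD+\sE)$. By \eqref{parameters}, it suffices to show that
\begin{equation}\label{goal}
\la\Psi,U_\lambda H_Mu\ra=2\sum_b\la P_b\Psi,c_bP_b\Psi\ra+\sE+\text{negligible terms}.
\end{equation}

\subsubsection{The conjugated generator}
By \eqref{eta},
\[
e^{za_w}\eta_we^{-za_w}=f_0(z)+f_1(z)a_w+a_w^*\big(\sqrt\chi+(1-2\rho-2\sqrt\chi z)a_w\big),
\]
where $f_0(z)=\rho+\sqrt\chi z$ and $f_1(z)=\sqrt\chi+(1-2\rho)z-\sqrt\chi z^2$. Fix $z_0>0$ so small that the absolute values of the coefficients of the right side, with $z^j$ weighted by $z_0^j$, add up to at most $3$. For large $M$ we have $\delta\leq z_0/2$.

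Let $\tilde c_b$ be obtained by substituting this expression, with $z=\varphi_w$, for each $\eta_w$ in the expansion of $c_b$. Let $c_b^-$ be obtained by substituting only $f_0(\varphi_w)+f_1(\varphi_w)a_w$. Neither operator acts on the two sites of $b=(x,y)$. By \eqref{class},
\begin{equation}\label{c tilde}
\|\tilde c_b-c_b\|\leq C\delta,\qquad \|c_b^-\|\leq C,\qquad R_b:=\tilde c_b-c_b^-=\sum_wa_{x+w}^*R_{b,w},
\end{equation}
where $\sum_w\sup_b\|R_{b,w}\|\leq C$.

Put $G_b=a_x-a_y$ and $\zeta_b=\varphi_x-\varphi_y$. Since $G_b$ anticommutes with $\sigma_b$,
\begin{equation}\label{GP}
G_b=G_bP_b+P_bG_b,\qquad -G_b\sigma_b=G_bP_b-P_bG_b.
\end{equation}
Conjugation by $\exp\{\sum_w\varphi_wa_w\}$ turns $\sigma_b$ into $e^{\zeta_bG_b}\sigma_b=\sigma_b+\zeta_bG_b\sigma_b-\zeta_b^2a_xa_y$. It therefore turns $c_b(1-\sigma_b)$ into
\begin{equation}\label{conjugated}
2P_b\tilde c_bP_b+c_b^-\big(\zeta_bG_b+\zeta_b^2a_xa_y\big)
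+\Big[R_b\zeta_bG_bP_b-P_b(\tilde c_b+c_b^-)\zeta_bG_b+R_b\zeta_b^2a_xa_y\Big].
\end{equation}
The conjugation preserves the total degree, and $\Psi$ has total degree at most $M$. Hence the projection $\Pi_M$ can be dropped, and $\la\Psi,U_\lambda H_Mu\ra$ is the sum over $b$ of the expectations of \eqref{conjugated} in $\Psi$.

In the first term, replacing $\tilde c_b$ by $c_b$ costs at most $C\delta\sD$. By \eqref{c tilde} and the Cauchy--Schwarz inequality, the bracket contributes at most $C\delta\kappa\sqrt{M\sD}+C\delta^2\kappa^2M$. Both errors are negligible. It remains to study
\[
I=\sum_b\big\la\Psi,c_b^-(\zeta_bG_b+\zeta_b^2a_xa_y)\Psi\big\ra.
\]

\subsubsection{The gradient condition}
Expand $I$ in monomials of the commuting operators $\varphi_w$ and $a_w$. Each monomial contains at least one operator of each kind, so the expansion converges absolutely. Grouping translates, we get $I=\sum_{E}\sum_{m\geq1}I_{E,m}$, where $E$ runs over the finite sets whose lexicographically largest point is $0$, and
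\[
I_{E,m}=\sum_x\la V_x\Psi,a_{E+x}\Psi\ra,\qquad
V_x=\int v_{E,m}(p_1,\dots,p_m)\prod_{j=1}^me^{ip_j\cdot x}T(p_j)\beta_{p_j}\,dp_j.
\]
We claim that
\begin{equation}\label{symbol}
|v_{E,m}(p_1,\dots,p_m)|\leq w_{E,m}\Big(\sum_j|p_j|\Big)^2,\qquad\text{with}\quad\sum_{E,m}|E|\,w_{E,m}z_0^m\leq C.
\end{equation}

The monomials containing $\zeta_b^2$ have symbols which vanish to second order. A monomial of $c_b^-\zeta_bG_b$, for $b=(0,e_i)$, is a translate of
$g\,(\varphi_{y_1}-\varphi_{y_1+e_i})\varphi_{y_2}\cdots\varphi_{y_m}a_E$ for some coefficient $g$. It contributes to $v_{E,m}$ the amount
\[
\bar g\,(1-e^{ip_1\cdot e_i})e^{i\sum_jp_j\cdot y_j}=-i\bar g\,p_1\cdot e_i+O\Big(|g|\big(1+\max_j|y_j|\big)\Big(\sum_j|p_j|\Big)^2\Big).
\]
The remainders are summable as required, by \eqref{class} and the choice of $z_0$. So we only have to show that, for fixed $i,E,m$, the coefficients $g$ add up to zero.

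Their sum is the coefficient of $z^{m-1}$ in the series obtained by setting every $\varphi_w$ equal to $z$ in $c_b^-G_b$ and adding the coefficients of all translates of $a_E$. With this substitution, $f_1(z)c_b^-G_b$ is the left side of \eqref{gradient} evaluated at $\eta_w=f_0(z)+f_1(z)a_w$. Both sides of \eqref{gradient} are absolutely convergent multi-affine series with the same coefficients, so the identity survives the substitution. On its right side, the coefficients of the translates of $a_E$ add up to zero. Since $f_1(0)\neq0$, this proves \eqref{symbol}.

\subsubsection{The terms with $|E|=1$}
The constant term of $c_b^-$ is $D_i$ for a bond in direction $i$. Hence, by \eqref{U properties},
\[
I_{\{0\},1}=\int\omega(p)T(p)\la\beta_p\Psi,a_p\Psi\ra\,dp=\sE.
\]
For $m\geq2$, the same identity gives, with $p=\sum_jp_j\in\T^d$,
\[
|I_{\{0\},m}|\leq w_{\{0\},m}\int\Big(\sum_j|p_j|\Big)^2\frac{\prod_jT(p_j)}{T(p)}\,\|\beta_{p_1}\cdots\beta_{p_m}\Psi\|\,\|\beta_p\Psi\|\prod_jdp_j.
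\]
At the cost of a factor $m$, we may restrict to the region where $|p_1|$ is the largest of the $|p_j|$. There $|p|\leq m|p_1|$, so that $|p_1|T(p_1)\leq m^{2d-1}(\kappa+|p|)T(p)$. We also have
\begin{align*}
\int|p_1|^2\|\beta_{p_1}\cdots\beta_{p_m}\Psi\|^2\prod_jdp_j&\leq CM^{m-1}\sE,\\
\int(\kappa+|p|)^2\|\beta_p\Psi\|^2\prod_{j\geq2}T(p_j)^2\prod_jdp_j&\leq C\|T\|_{L^2}^{2(m-1)}(\kappa^2M+\sE).
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{T small},
\[
|I_{\{0\},m}|\leq Cw_{\{0\},m}\,m^{2d+2}\delta^{m-1}(\kappa^2M+\sE).
\]
The sum over $m\geq2$ is negligible by \eqref{symbol}.

\subsubsection{The terms with $|E|\geq2$}
Put $\bar w=w_{E,m}m^2\delta^{m-1}$. We have
\begin{equation}\label{V bounds}
\|V_x\|\leq\bar w\delta\kappa^2,\qquad \sum_x\|V_x\Psi\|^2\leq\bar w^2\lambda^2\kappa^4M.
\end{equation}
The first bound follows from $(\sum_j|p_j|)^2\leq m\sum_j|p_j|^2$, the Cauchy--Schwarz inequality and \eqref{T small}. For the second, use Plancherel's identity in $x$, apply the Cauchy--Schwarz inequality at fixed $\sum_jp_j$, and bound the factor $|p_j|^2T(p_j)$ by $\lambda\kappa^2$.

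Write $a_{E+x}=a_{E'+x}a_x$ with $E'=E\setminus\{0\}$, and let $t_x=\|a_{E'+x}\Psi\|$. Since $E'$ is not empty, $\sum_xt_x^2\leq M$. We replace $a_x$ by its block average
\[
\bar a_x=\ell^{-d}\sum_{y\in\{0,\dots,\ell-1\}^d}a_{x+y},\qquad \ell=\lceil1/\kappa\rceil,
\]
using a flow as in \cite{JM}. Choose $y$ uniformly in $\{0,\dots,\ell-1\}^d$, and join $0$ to $y$ by a coordinatewise increasing lattice path which stays within bounded distance of the segment. Let $F(b)$ be the probability that the path uses $b$. Then $F(b)\leq C(1+\operatorname{dist}(0,b))^{1-d}$, and
\[
a_x=\bar a_x+\sum_bF(b-x)G_b,\qquad \sum_bF(b)\leq C/\kappa,\qquad \sum_bF(b)^2\leq C\log M.
\]
Consequently,
\begin{equation}\label{split}
I_{E,m}=\sum_x\la\bar a_x^*V_x\Psi,a_{E'+x}\Psi\ra+\sum_b\la Y_b\Psi,G_b\Psi\ra,\qquad Y_b=\sum_xF(b-x)a_{E'+x}^*V_x.
\end{equation}

Since $\bar a_x\bar a_x^*\leq\bar a_x^*\bar a_x+\ell^{-d}$, the bounds \eqref{V bounds} and \eqref{parameters} give
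\[
\sum_x\|\bar a_x^*V_x\Psi\|^2\leq\bar w^2\kappa^4M(\delta^2+\lambda^2\kappa^d)\leq2\bar w^2\delta^2\kappa^4M.
\]
The first sum in \eqref{split} is thus at most $2\bar w\delta\kappa^2M$ in absolute value.

If $F(b-x)\neq0$, both sites of $b$ are lexicographically at least $x$, so they lie outside $E'+x$. Therefore $Y_b$ and $Y_b^*$ commute with $P_b$ and $G_b$. By \eqref{GP},
\[
|\la Y_b\Psi,G_b\Psi\ra|\leq2\|P_b\Psi\|\big(\|Y_b\Psi\|+\|Y_b^*\Psi\|\big).
\]
Clearly $\|Y_b^*\Psi\|\leq\bar w\delta\kappa^2\sum_xF(b-x)t_x$. Next, expand $\|Y_b\Psi\|^2$ as a sum over $x,x'$. If $E'+x$ and $E'+x'$ are disjoint, then
\[
|\la a_{E'+x}^*V_x\Psi,a_{E'+x'}^*V_{x'}\Psi\ra|=|\la V_xa_{E'+x'}\Psi,V_{x'}a_{E'+x}\Psi\ra|\leq(\bar w\delta\kappa^2)^2t_xt_{x'}.
\]
For each $x$ there are at most $|E|^2$ remaining values of $x'$. Hence
\[
\|Y_b\Psi\|^2\leq\Big(\bar w\delta\kappa^2\sum_xF(b-x)t_x\Big)^2+|E|^2\sum_xF(b-x)^2\|V_x\Psi\|^2.
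\]
By Young's inequality and \eqref{V bounds},
\[
\sum_b\big(\|Y_b\Psi\|^2+\|Y_b^*\Psi\|^2\big)\leq C\bar w^2\kappa^2M\big(\delta^2+|E|^2\lambda^2\kappa^2\log M\big)\leq C|E|^2\bar w^2\delta^2\kappa^2M.
\]
The last inequality uses $\lambda\kappa\leq\Lambda^{-3}$, and is the only place where we need $d_*\leq2$. Altogether,
\[
|I_{E,m}|\leq C|E|w_{E,m}m^2\delta^m(\kappa^2M+\sD).
\]
The sum over $E$ and $m$ is negligible by \eqref{symbol}. This proves \eqref{goal}.

\subsection{The cost of momentum}\label{subsec: momentum}
We prove Lemma \ref{lem: momentum}. Let $\mathsf P\in\T^d$ be the wave vector of the factor $\cH$, that is, the joint spectral variable of the translations of that factor. Let $p_j$ be the wave vectors of the bosons. Since $U_\lambda$ commutes with translations, $K\leq|\mathsf P|_D+\sum_j|p_j|_D$ on the spectral support of $\Psi$.

For all $p\in\T^d$,
\[
\omega(p)+\nu^2\geq2\nu|p|_D-C\nu^4.
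\]
Indeed, this follows from $\omega(p)\geq|p|^2/C$ when $|p|/\nu$ exceeds a large constant, and from $\omega(p)\geq|p|_D^2-C|p|^4$ otherwise. Summing over the bosons,
\begin{equation}\label{momentum 1}
\sE+\nu^2\la\Psi,\cN_\beta\Psi\ra\geq2\nu K-C\nu\la\Psi,|\mathsf P|\Psi\ra-C\nu^4M.
\end{equation}

To bound $\mathsf P$, let $H^{(i)}=\sum_x(1-\sigma_{(x,x+e_i)})$, and let $w\in\cH$ have degree $n$. Label the points of each set $A$ of size $n$ lexicographically, reading the $i$-th coordinate last. Let $A_j$ be obtained by moving the points with labels larger than $j$ by $e_i$. This preserves the labels, so $A\mapsto A_j$ is injective. Moreover, $A_{j-1}$ is obtained from $A_j$ by a jump of the $j$-th point to an empty site. Therefore
\[
\sum_A|w(A+e_i)-w(A)|^2\leq n\sum_{j=1}^n\sum_A|w(A_{j-1})-w(A_j)|^2\leq n\la w,H^{(i)}w\ra.
\]
Thus $|1-\tau_{e_i}|^2\leq\cN H^{(i)}$. These operators commute, so $|1-\tau_{e_i}|\leq\kappa\cN+H^{(i)}/\kappa$, and
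\begin{equation}\label{momentum 2}
\la\Psi,|\mathsf P|\Psi\ra\leq C\kappa\la\Psi,\cN\Psi\ra+C\sD/\kappa.
\end{equation}

It remains to bound $\la\Psi,\cN\Psi\ra=\int\|a_p\Psi\|^2dp$. By \eqref{U properties}, the region $|p|\leq\kappa$ contributes at most $CM/\lambda^2$. For the rest, we use the identity
\[
(a_x-a_y)^*(a_x-a_y)=1-\sigma_{(x,y)}+2a_x^*a_xa_y^*a_y,\qquad x\neq y,
\]
where $\sigma_{(x,y)}$ exchanges $x$ and $y$. This exchange is a product of $2|x-y|_1-1$ nearest neighbor exchanges. Hence, for $y\neq0$,
\[
\int|1-e^{ip\cdot y}|^2\|a_p\Psi\|^2dp\leq C|y|^2\sD+2\sum_x\|a_xa_{x+y}\Psi\|^2.
\]
Average over $y\in\{1,\dots,\lceil2\pi\sqrt d/\kappa\rceil\}^d$. The average of $|1-e^{ip\cdot y}|^2$ is at least $1$ when $|p|>\kappa$, and the sum of $\|a_xa_{x+y}\Psi\|^2$ over all $x,y$ is at most $M^2$. We conclude that
\[
\la\Psi,\cN\Psi\ra\leq C\big(M/\lambda^2+\kappa^dM^2+\sD/\kappa^2\big).
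\]
Since $\lambda\geq\Lambda$ and $d\geq2$, \eqref{momentum 2} is at most $C/\Lambda+C\sD/\kappa$. Inserting this in \eqref{momentum 1} and using $\nu\leq\kappa/\log M$ proves the lemma.

\subsection{Truncation of the degree}\label{subsec: truncation}
We prove Lemma \ref{lem: truncation} by a conjugation argument of Combes--Thomas type \cite{CT}. For real rates, $H$ is the self-adjoint operator associated with the form $2\sum_b\la P_bu,c_bP_bv\ra$ on $\{\sD<\infty\}$.

Conjugation by $e^{\delta_0\cN}$ multiplies $a_x^*$ by $e^{\delta_0}$ and $a_x$ by $e^{-\delta_0}$. By \eqref{class} and \eqref{eta}, we can fix $\delta_0>0$ such that $c_b'=e^{\delta_0\cN}c_be^{-\delta_0\cN}$ satisfies $\|c_b'-c_b\|\leq c_0/2$. Let $u$ have degree one, and put $w_s=e^{\delta_0\cN}e^{-sH_M}u$. Then
\[
\frac d{ds}\|w_s\|^2=-4\Re\sum_b\la P_bw_s,c_b'P_bw_s\ra\leq-2c_0\sD(w_s),
\]
so $\int_0^\infty\sD(w_s)\,ds\leq C\|u\|^2$. The difference $r_s=e^{-sH}u-e^{-sH_M}u$ satisfies
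\begin{align*}
\frac d{ds}\|r_s\|^2&=-4\sum_b\la P_br_s,c_bP_br_s\ra-4\Re\sum_b\la e^{-\delta_0\cN}(1-\Pi_M)P_br_s,c_b'P_bw_s\ra\\
&\leq-4c_0\sD(r_s)+Ce^{-\delta_0M}\sqrt{\sD(r_s)\sD(w_s)}\leq Ce^{-2\delta_0M}\sD(w_s).
\end{align*}
Hence $\|r_t\|\leq Ce^{-\delta_0M}\|u\|$. The lemma follows from \eqref{packet} and continuity in $k$.

\section{The lower bound}\label{sec: lower}

We now prove Theorem \ref{thm: lower}, so $d\in\{2,3\}$ and the rates $c_i$ are real. We shall use twice the following form of Cartan's estimate. Its proof is recalled in Appendix \ref{app: cartan}.

\begin{lemma}\label{lem: cartan}
Let $\mathcal U\subset\mathbb C$ be an open rectangle containing $[0,1]$. There is $C=C(\mathcal U)$ with the following property. If $W\geq1$ and $g$ is holomorphic on $\mathcal U$, with $|g|\leq e^W$ and $|g''(0)|\geq e^{-W}$, then
\[
\operatorname{Leb}\big\{z\in[0,1]:|g(z)|\leq e^{-yW}\big\}\leq Ce^{-y/C},\qquad y\geq1.
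\]
\end{lemma}

Let $H_0$ be the operator $H$ for the constant rates $D_i$. It preserves the degree. On the coefficients of degree $n$, it acts as minus the generator of the symmetric exclusion process $(A_s)$ with $n$ particles and jump rates $D_i$. For $n\geq2$, let $v_n$ be the component of degree $n$ of $H\psi_0$, and define
\[
\Gamma_n(k,t)=\sum_xe^{-ik\cdot x}\la\tau_xv_n,e^{-tH_0}v_n\ra.
\]
This quantity is nonnegative and nonincreasing in $t$.

We replace the sequence in \eqref{nonentire} by $n_j+1$, and keep one term in each interval $[e^{\sqrt l},e^{\sqrt{l+1}})$, $l\geq0$, that it visits. This preserves the property $n_{j+1}/n_j\to1$ if it holds. The new sequence, still denoted by $n_j$, satisfies for large $j$
\begin{equation}\label{sequence}
\max_i\big|D_i^{(n_j-1)}(\rho)\big|\geq e^{-Cn_j}n_j!,\qquad \log n_j\geq\sqrt{j-1}.
\end{equation}

\begin{proposition}\label{prop: n modes}
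For almost every $k$, the following holds for all large $j$, with $n=n_j$. For every integer $2\leq m\leq(\log n)^{3/2}$,
\[
\log\Gamma_n(k,mn^2)\geq-mn|k|_D^2-(d-1)n\log n-n\sqrt{\log n}.
\]
\end{proposition}

\subsection{The contribution of $n$ modes}
We prove Proposition \ref{prop: n modes}. Fix a large $n$, and put $s=mn^2/2$. We consider complex wave vectors $k=k'+ik''$ with $k'\in(-\pi,\pi)^d$ and $|k''|_\infty<\alpha/2$. Put $q=k/n$ and $X(A)=\sum_{x\in A}x$. We study the holomorphic function
\[
\Phi(k)=\sum_{|B|=n}v_n(B)\,\E_B\big[e^{-iq\cdot X(A_s)}\big].
\]
By \eqref{class}, $\sum_B|v_n(B)|e^{\alpha r(B)}\leq C$. In each direction $i$, a finite set $A$ has the same number $N_i(A)\leq n$ of possible forward and backward jumps. Applying the generator to the exponential, we therefore find
\begin{equation}\label{exp moment}
\E_B\big[|e^{-iq\cdot X(A_t)}|^2\big]\leq e^{\alpha r(B)+Ct/n},\qquad t\geq0.
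\end{equation}

Let $w_t=e^{-tH_0}v_n$. For a translation class $\bA$ of sets of size $n$, define
\[
\hat w_t(k,\bA)=\sum_{A\in\bA}w_t(A)e^{-iq\cdot X(A)}.
\]
Then $\Phi(k)=\sum_\bA\hat w_s(k,\bA)$. Since $X(A+x)=X(A)+nx$, we also have, for real $k$,
\begin{equation}\label{Gamma norm}
\Gamma_n(k,mn^2)=\|\hat w_s(k,\cdot)\|_{\ell^2}^2.
\end{equation}

\subsubsection{The decay rate}
The function $\hat w_t(k,\cdot)$ solves $\partial_t\hat w_t=-H_0(k)\hat w_t$, where
\[
H_0(k)=\sum_lD_lH_l(k),\qquad H_l(k)=2N_l-e^{iq_l}J_l-e^{-iq_l}J_l^*,
\]
and $J_l$ sums a function over the forward jumps in direction $l$. For real $k$, these are the fibers of $H_0$ and of $H^{(l)}\geq0$ in degree $n$.

Apply \eqref{coercive} to the constant rates, with $M=\lceil n(\log n)^{3/2}\rceil$, $\lambda=\Lambda$ and $\nu=K/n$. For $u\in\cH_M^K$ of degree $n$ we have $\cN_\beta\leq n$ on $U_\lambda u$. Hence
\[
\|e^{-tH_0}u\|\leq\|U_\lambda e^{-tH_0}u\|\leq e^{-t(K^2/n-C/M)}\|U_\lambda u\|,\qquad t\geq0.
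\]
By the spectral theorem, $H_0\geq K^2/n-C/M$ on such functions. As the fibers are norm continuous, $H_0(k')\geq|k'|_D^2/n-C/M$ for every real $k'$. For complex $k$, the Hermitian part of $H_l(k)$ is $\cosh(k''_l/n)H_l(k')-2(\cosh(k''_l/n)-1)N_l$. Therefore
\begin{equation}\label{fiber bound}
\tfrac12\big(H_0(k)+H_0(k)^*\big)\geq\Re(k\cdot Dk)/n-C/M,
\end{equation}
where $k\cdot Dk=\sum_lD_lk_l^2$.

\subsubsection{The volume factor}
We use Liggett's comparison inequality \cite[Proposition VIII.1.7]{Li} in the following form: if $Z_t$ is a single random walk with rates $D_i$ and $f\geq0$, then
\begin{equation}\label{liggett}
\E_B\Big[\prod_{x\in A_t}f(x)\Big]\leq\prod_{y\in B}\E_y[f(Z_t)].
\end{equation}
Unbounded $f$ are allowed by monotone convergence. Take $f=\mathbf 1_{A+x}$ and $t=n^2$, and sum over $x$. Since $\Prob_y(Z_{n^2}=z)\leq Cn^{-d}$, we get
\[
\Prob_B(A_{n^2}\in\bA)\leq n(Cn^{1-d})^{n-1}.
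\]
By the Cauchy--Schwarz inequality and \eqref{exp moment}, $\|\hat w_{n^2}(k,\cdot)\|_{\ell^2}\leq C^nn^{-(d-1)n/2}$. Using \eqref{fiber bound} between times $n^2$ and $s$, and $s/M\leq n$, we obtain
\begin{equation}\label{w upper}
\|\hat w_s(k,\cdot)\|_{\ell^2}\leq C^nn^{-(d-1)n/2}e^{-s\Re(k\cdot Dk)/n}.
\end{equation}

Let $L=n(\log n)^4$. The number of sets of size $n$ with $\sum_{x\in A}|x|_1\leq nL$ is at most
\[
\frac{e^n}{n!}\Big(\sum_xe^{-|x|_1/L}\Big)^n\leq n^{(d-1)n}e^{Cn\log\log n}.
\]
Since $\sqrt s\leq n\log n$, \eqref{liggett} with $f(x)=e^{|x|_1/(n\log n)}$ gives
\[
\Prob_B\Big(\sum_{x\in A_s}|x|_1>nL\Big)\leq C^ne^{r(B)/\log n}e^{-n(\log n)^3}.
\]
Split $\sum_\bA\hat w_s(k,\bA)$ according to whether $\bA$ contains a set with $\sum_{x\in A}|x|_1\leq nL$. Apply the Cauchy--Schwarz inequality to both parts, using \eqref{exp moment} for the second. For large $n$ this yields
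\begin{equation}\label{Phi w}
|\Phi(k)|\leq n^{(d-1)n/2}e^{Cn\log\log n}\|\hat w_s(k,\cdot)\|_{\ell^2}+e^{-n(\log n)^3/4}.
\end{equation}
Together with \eqref{w upper}, it shows that
\begin{equation}\label{Phi upper}
\big|\Phi(k)e^{s\,k\cdot Dk/n}\big|\leq e^{Cn\log\log n}.
\end{equation}

\subsubsection{Propagation from $k=0$}
By \eqref{gradient}, $H\psi_0=\chi^{-1/2}\sum_{i,l}(1-\tau_{-e_i})(1-\tau_{e_l})h_{il}$. Translating a function by $x$ multiplies its contribution to $\Phi(k)$ by $e^{-ik\cdot x}$. Moreover, the coefficients of degree $n$ of a function $h\in\mathcal A$ add up to $\chi^{n/2}\partial_\rho^nE_{\mu_\rho}[h]/n!$. By \eqref{einstein}, for real $k$ and $z\to0$,
\begin{equation}\label{Phi zero}
\Phi(zk)=z^2\,\frac{\chi^{(n-1)/2}}{n!}\sum_ik_i^2D_i^{(n-1)}(\rho)+O(z^3).
\end{equation}
For any nonzero $(b_i)\in\R^d$, the set of $k$ in the cube with $|\sum_ik_i^2b_i|\leq e^{-n}\max_i|b_i|$ has measure at most $Ce^{-n/2}$. By \eqref{sequence} and the Borel--Cantelli lemma, for almost every $k$, the coefficient of $z^2$ in \eqref{Phi zero} has modulus at least $e^{-Cn}$ for all large $n=n_j$.

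Fix such a $k$ in the open cube. By \eqref{Phi upper}, Lemma \ref{lem: cartan} applies to $g(z)=\Phi(zk)e^{sz^2|k|_D^2/n}$ on a thin rectangle around $[0,1]$, with $W=Cn\log\log n$. Take $y=(\log n)^{1/4}$. By \eqref{sequence},
\[
\sum_j(\log n_j)^{3/2}e^{-(\log n_j)^{1/4}/C}<\infty.
\]
So, for almost every $z\in(0,1)$, all large $j$ and all admissible $m$,
\[
|\Phi(zk)|\geq\exp\big\{-s|zk|_D^2/n-Cn(\log n)^{1/4}\log\log n\big\}.
\]
By \eqref{Phi w} and \eqref{Gamma norm}, the conclusion of Proposition \ref{prop: n modes} then holds at $zk$. By Fubini's theorem, for almost every $z$ it holds almost everywhere in $(-z\pi,z\pi)^d$. Letting $z\uparrow1$ finishes the proof.

\subsection{Proof of the lower bound}
Fix $k\neq0$ for which Proposition \ref{prop: n modes} holds. Constants may now depend on $k$. For $n=n_j$, choose
\[
m=\big\lceil(d-1)|k|_D^{-2}\log n\big\rceil,\qquad t=t_j=mn^2,\qquad M=M(t),
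\]
and write $Q(t)=|k|_D\sqrt{2(d-1)t\log t}$. Then $Q(t)=2(d-1)n\log n+O(n\log\log n)$, and $\sqrt t$ is of order $n\sqrt{\log n}$. Hence, for large $j$, we have $n\leq M$ and
\begin{equation}\label{Gamma lower}
\Gamma_n(k,t)\geq e^{-Q(t)-C\sqrt t}.
\end{equation}

The rates \eqref{c eps} correspond to the operator $H_0+\varepsilon(H-H_0)$. Their truncated correlation $S_M^\varepsilon(k,t)$ is an entire function of $\varepsilon$. On a thin rectangle $\mathcal U$ around $[0,1]$, these rates have real part at least $c_0/2$, and their means are the real numbers $D_i$. Since $d_*=d-1$, \eqref{complex upper} gives
\[
|g_j(\varepsilon)|\leq e^{C\sqrt t}\quad\text{on }\mathcal U,\qquad\text{where}\quad g_j(\varepsilon)=e^{Q(t)}S_M^\varepsilon(k,t).
\]

Let $v=\Pi_M(H-H_0)\psi_0$. In degree one, $H_0$ is the Fourier multiplier $\omega$. As $H-H_0$ is symmetric, Duhamel's formula gives
\[
\frac12\partial_\varepsilon^2S_M^\varepsilon(k,t)\Big|_{\varepsilon=0}=\int_0^tse^{-s\omega(k)}\sum_xe^{-ik\cdot x}\la\tau_xv,e^{-(t-s)H_0}v\ra\,ds.
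\]
Each degree contributes a nonnegative amount to the inner sum, and degree $n$ contributes $\Gamma_n(k,t-s)\geq\Gamma_n(k,t)$. By \eqref{Gamma lower}, $g_j''(0)\geq e^{-C\sqrt t}$.

We apply Lemma \ref{lem: cartan} to $g_j$, with $W=C\sqrt{t_j}$ and $y=(\log t_j)^{1/4}$. By \eqref{sequence} and the Borel--Cantelli lemma, for almost every $\varepsilon\in(0,1)$ and all large $j$,
\[
|S_{M(t_j)}^\varepsilon(k,t_j)|\geq\exp\big\{-Q(t_j)-C\sqrt{t_j}(\log t_j)^{1/4}\big\}.
\]
By Lemma \ref{lem: truncation}, it follows that $\log S^\varepsilon(k,t_j)\geq-(1+o(1))Q(t_j)$. With Theorem \ref{thm: upper} and Fubini's theorem, this proves the first statement of Theorem \ref{thm: lower}.

If $n_{j+1}/n_j\to1$, then $t_{j+1}/t_j\to1$. For $t_j\leq t\leq t_{j+1}$, monotonicity gives
\[
\log S^\varepsilon(k,t)\geq\log S^\varepsilon(k,t_{j+1})\geq-(1+o(1))Q(t),
\]
which proves the second statement.

\appendix

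\section{Proof of Lemma \ref{lem: cartan}}\label{app: cartan}

By Cauchy's estimate, $|g(z_*)|\geq e^{-CW}$ at some point $z_*$ of a fixed small circle around $0$. Let $\Theta$ map $\mathcal U$ conformally onto the unit disc, with $\Theta(z_*)=0$. These maps form a compact family. Hence there are $r<1$ and $C$, depending only on $\mathcal U$, such that $|\Theta(z)|\leq r$ and $|\Theta(z)-\Theta(z')|\geq|z-z'|/C$ for $z,z'\in[0,1]$. In particular,
\begin{equation}\label{integrable}
\sup_{w\in\mathbb C}\int_0^1|\Theta(z)-w|^{-1/2}dz\leq C.
\end{equation}

The function $f=e^{-W}g\circ\Theta^{-1}$ satisfies $|f|\leq1$ and $|f(0)|\geq e^{-CW}$. Let $w_1,\dots,w_N$ be its zeros in the disc $\{|w|\leq(1+r)/2\}$. By Jensen's formula, $N\leq CW$. Divide $f$ by the corresponding Blaschke factors of the unit disc. The quotient $f_1$ is still bounded by one, has $|f_1(0)|\geq e^{-CW}$, and does not vanish in the smaller disc. Harnack's inequality gives $-\log|f_1|\leq CW$ on $\{|w|\leq r\}$. Each Blaschke factor has modulus at least $|w-w_j|/2$, so
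\[
-\log|g(z)|\leq CW+\sum_{j=1}^N\log\frac2{|\Theta(z)-w_j|},\qquad z\in[0,1].
\]
Put $N'=\max\{N,W\}\leq CW$. By H\"older's inequality and \eqref{integrable}, $\int_0^1|g(z)|^{-1/(2N')}dz\leq C$. The lemma follows from Markov's inequality.

\begin{thebibliography}{99}

\bibitem{BZ} L. Bertini and B. Zegarlinski. Coercive inequalities for Kawasaki dynamics: the product case. \emph{Markov Process. Related Fields}, 5:125--162, 1999.

\bibitem{CDH} X. Chen-Lin, L. V. Delacr\'etaz and S. A. Hartnoll. Theory of diffusive fluctuations. \emph{Phys. Rev. Lett.}, 122:091602, 2019.

\bibitem{Ch} T. Christiansen. Several complex variables and the distribution of resonances in potential scattering. \emph{Comm. Math. Phys.}, 259:711--728, 2005.

\bibitem{CT} J. M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34:251--270, 1973.

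\bibitem{De} L. V. Delacr\'etaz. Heavy operators and hydrodynamic tails. \emph{SciPost Phys.}, 9:034, 2020.

\bibitem{De2} L. V. Delacr\'etaz. Boulder lectures on thermal dynamics and hydrodynamic EFTs. arXiv:2606.02391.

\bibitem{GLT} P. Gon\c calves, C. Landim and C. Toninelli. Hydrodynamic limit for a particle system with degenerate rates. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 45:887--909, 2009.

\bibitem{GNS} P. Gon\c calves, G. Nahum and M. Simon. From exclusion to slow and fast diffusion. arXiv:2301.06585.

\bibitem{GLPS} S. Grozdanov, T. Lemut, J. Pelai\v c and A. Soloviev. Analytic structure of diffusive correlation functions. arXiv:2407.13550.

\bibitem{GY} C. Gu and L. Yang. Relaxation to equilibrium of conservative dynamics II: non-gradient exclusion processes. arXiv:2509.20797.

\bibitem{He} M. R. Herman. Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2. \emph{Comment. Math. Helv.}, 58:453--502, 1983.

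\bibitem{JLQY} E. Janvresse, C. Landim, J. Quastel and H.-T. Yau. Relaxation to equilibrium of conservative dynamics I: zero-range processes. \emph{Ann. Probab.}, 27:325--360, 1999.

\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{KL} C. Kipnis and C. Landim. \emph{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem{Li} T. M. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.

\bibitem{MJKG} E. McCulloch, J. A. Jacoby, C. von Keyserlingk and S. Gopalakrishnan. Subexponential decay of local correlations from diffusion-limited dephasing. arXiv:2504.05380.

\bibitem{RGGO} A. Raj, P. Glorioso, S. Gopalakrishnan and V. Oganesyan. Diffusion cascade in a model of interacting random walkers. arXiv:2412.05222.

\end{thebibliography}

\end{document}
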